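\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newcommand{\kk}{\Bbbk}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bL}{\mathbf L}
\newcommand{\mc}{\mathcal}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\nul}{nul}
\DeclareMathOperator{\inn}{in}
\DeclareMathOperator{\Trop}{Trop}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}[theorem]{Main theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

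\title{Subvarieties of tori with intersection number one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the tuples of irreducible subvarieties of a torus, of arbitrary codimensions and in any characteristic, whose tropicalisations have stable intersection number one. Each is built by fibrations from essential tuples, and an essential tuple is an explicit quotient of a tuple of linear spaces. For hypersurfaces this is the theorem of Esterov and Gusev on mixed volume one. For two subvarieties, it says that the birational factorisations of a torus come from bipartite graphs with a linear space at each vertex.
\end{abstract}
\maketitle

\section{Introduction}

When do general translates of several subvarieties of a torus meet in exactly one point? The number of intersection points is the stable intersection number of the tropicalisations, so this is a question of tropical geometry. It has been studied in three situations.

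\begin{enumerate}
\item \emph{Linear spaces.} Fink \cite[Theorem~6.5]{Fink} proved that a tropical variety has intersection number one with the standard linear space of complementary dimension if and only if it is itself a tropical linear space. This characterises the local models of tropical manifolds numerically, once coordinates have been chosen.

\smallskip
\item \emph{Hypersurfaces.} For $n$ hypersurfaces in an $n$-dimensional torus, the intersection number is the mixed volume of the Newton polytopes. Esterov and Gusev \cite{EG} showed that polytopes of mixed volume one either reduce to smaller instances or are faces of one unimodular simplex.

\smallskip
\item \emph{One fan and several hypersurfaces.} Li \cite{Li1,Li2} classified the tropical curves that occur, and extended Fink's theorem to powers of any hypersurface with full-dimensional Newton polytope. For generic complete intersections, and for surfaces satisfying the Hodge index inequality, Li also proved Esterov's conjecture that such a tuple either fibres or descends to one of finitely many models.
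\end{enumerate}

The standard linear space is a power of a hyperplane, so throughout this list all but one of the varieties are given by Newton polytopes. No such polytope is available in higher codimension, and the Chow polytope does not determine a tropical variety \cite[Section~7]{Fink}. As far as we know, the question has not been answered even for two surfaces in a four-dimensional torus.

Our main theorem, Theorem~\ref{r:main}, answers it for any number of irreducible subvarieties of any codimensions. Take linear spaces whose general translates meet in one point of the torus, and divide the torus by every subtorus that stabilises all but one of them. The images still have intersection number one, although they need not be linear in any coordinates (Sections~\ref{sec:linear} and~\ref{sec:pairs}). The theorem says that every tuple with intersection number one is obtained in this way, unless it fibres over a smaller such tuple with fibres of the same kind. For $r$ subvarieties of an $n$-dimensional torus, the matroids of the linear spaces have at most $2n+1-r$ elements. Taking $r=n$ gives a new proof of the theorem of Esterov and Gusev.

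The difficulty is to find the coordinates. We obtain them in Section~\ref{sec:divisors} from the divisors in the space of translations along which the intersection point leaves the torus. In Section~\ref{sec:main} a Chern class computation shows that the varieties are linear in these coordinates.

Section~\ref{sec:pairs} treats pairs, where the answer is a stable Minkowski sum of Bergman fans over the vertices of a bipartite graph. We deduce a coordinate-free form of the degree one criterion: a subvariety is linear in some monomial coordinates if and only if it has intersection number one with some nondegenerate subvariety.

Our results concern tropicalisations of irreducible varieties, so they do not contain the non-realisable cases of the theorems of Fink and Li. Section~\ref{sec:abstract} shows that the main theorem fails for arbitrary balanced fans.

\section{Tropical setup}

The field $\kk$ is algebraically closed, of any characteristic, and trivially valued. Varieties are reduced and irreducible, and subvarieties are closed. Let $T$ be a torus of dimension $n$, with character lattice $M$ and cocharacter lattice $N$. Following \cite{Fink}, we write $X=\Trop\bX$ for the weighted fan of a subvariety $\bX\subseteq T$. For a subtorus $H$, the closure of the image of $\bX$ in $T/H$ is $\bX/H$. A vector $u\in N$ spans a subtorus $G_u$, and a rational cone $\sigma$ spans a subtorus $G_\sigma$.

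We use the following standard facts \cite[Chapters~2 and~3]{MS}. For $u\in N$, the initial degeneration $\inn_u\bX$ is the flat limit of $s^{-u}\bX$ as $s\to0$. It is nonempty exactly when $u\in X$, and then has dimension $\dim\bX$. It is $G_u$-invariant and is constant on the open cones of a Gr\"obner fan. Hence it is $G_\sigma$-invariant when $u$ is a generic lattice point of $\sigma$. The fan $X$ is pure and connected through codimension one \cite{CP}.

\subsection{Tuples and their degrees}

For subvarieties $\bX_1,\dots,\bX_r$ of $T$, put
\[
\Pi=\bX_1\times\dots\times\bX_r,\qquad P=T^r/T,
\]
where $T$ is embedded diagonally. Let $\phi$ denote the quotient map $T^r\to P$, and also its restriction to $\Pi$. The fibre of $\Pi$ over the class of $(t_1,\dots,t_r)$ is isomorphic to $\bigcap_i t_i^{-1}\bX_i$.

\begin{definition}
The $\bX_i$ form a \emph{tuple} if their codimensions $c_i$ sum to $n$, that is, if $\dim\Pi=\dim P$. The \emph{degree} of the tuple is the degree of $\phi:\Pi\to P$, taken to be $0$ if $\phi$ is not dominant.
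\end{definition}

By the pushforward formula of \cite{ST} and the fan displacement rule of \cite{FS}, the degree equals the stable intersection number $\deg(X_1\cdots X_r)$. So the intersection number is one exactly when $\phi$ is birational. Members equal to $T$ can be deleted from a tuple, and a tuple with one member is a point.

For a subtorus $H$, let $\phi_H:\Pi_H\to P_H$ be the map associated to the varieties $\bX_i/H$. The \emph{excess} of $H$ is
\[
\eps(H)=\dim\Pi_H-\dim P_H=\dim T/H-\sum_i\codim(\bX_i/H).
\]
If $\phi$ is dominant then so is $\phi_H$, and $\eps(H)\geq0$.

\begin{definition}
A tuple is \emph{essential} if $r\geq2$, every $c_i$ is positive, and $\eps(H)>0$ for every subtorus $H$ other than $1$ and $T$.
\end{definition}

For hypersurfaces this is the notion used in \cite{EG}. As there, the classification reduces to the essential case.

\begin{proposition}\label{r:fibre}
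Suppose $\eps(H)=0$, and choose a splitting $T=H\times T/H$. Let $\Omega$ be an algebraic closure of $\kk(\Pi_H)$, and let $\bX_i'\subseteq H_\Omega$ be the generic fibre of $\bX_i\to\bX_i/H$, extended to $\Omega$. Then $(\bX_i)$ has degree $1$ if and only if $(\bX_i/H)$ has degree $1$ and the $\bX_i'$ are varieties forming a tuple of degree $1$.
\end{proposition}

\begin{proof}
If $\phi$ is birational, then $\kk(P_H)\subseteq\kk(\Pi_H)\subseteq\kk(P)$. The first extension is finite and $\kk(P)$ is purely transcendental over $\kk(P_H)$, so $\phi_H$ is birational. The generic fibre of $\Pi\to\Pi_H$ is then integral and rational, hence geometrically integral, so the $\bX_i'$ are varieties. Finally, whenever $\phi_H$ is birational, the map associated to $(\bX_i')$ is the base change of $\phi$ to the geometric generic point of $P_H$, and so has the same degree as $\phi$.
\end{proof}

\subsection{Valuations}

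Let $r\geq2$ and $d=\dim P$, and let $\Theta$ be a nonzero invariant $d$-form on $P$. A \emph{divisorial valuation} $v$ of $\kk(P)$ is the order of vanishing along a prime divisor on a normal birational model. Its log discrepancy is $A(v)=1+v(\Theta)$. A form $\frac{dw_1}{w_1}\wedge\dots\wedge\frac{dw_d}{w_d}$ has at most a simple pole along any such divisor, so
\begin{equation}\label{eq:discrepancy}
\Theta=h\,\frac{dw_1}{w_1}\wedge\dots\wedge\frac{dw_d}{w_d}\quad\text{implies}\quad A(v)\geq v(h).
\end{equation}
In particular $A(v)\geq0$. The \emph{monomial valuation} of a cocharacter of $P$ sends a Laurent polynomial to the least weight of its monomials. The next lemma is standard, and we prove it to make clear that it holds in every characteristic.

\begin{lemma}\label{r:discrepancy}\mbox{}
\begin{enumerate}
\item[(a)] If $v$ has a centre $Z\subseteq P$ of codimension at least $2$, then $A(v)\geq2$. Equality forces $v$ to be the exceptional divisor of the blowup of $P$ at the generic point of $Z$.
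\item[(b)] If $A(v)=0$ and $v$ is nonzero on some character, then $v$ is the monomial valuation of a primitive cocharacter.
\end{enumerate}
\end{lemma}

\begin{proof}
We apply \eqref{eq:discrepancy} with \'etale coordinates in which the centre of $v$ is given by $w_1=\dots=w_c=0$.

In (a), $h$ is a unit times $w_1\cdots w_d$, so $A(v)\geq c$. Suppose $c=2$ and $v$ is not the exceptional divisor. Then its centre on the blowup is a proper subvariety of the exceptional divisor $w_1=0$. There $h$ is a unit times $w_1^2w_2\cdots w_d$, and $A(v)\geq3$.

In (b), the values of $v$ on characters define a ray, and $v$ has a centre in the boundary divisor $w_1=0$ of the toric variety of this ray. There $h$ is a unit times $w_2\cdots w_d$, so the centre must be the whole divisor.
\end{proof}

For $u\in N$, let $\omega_{u,i}$ be the monomial valuation of the cocharacter of $P$ which is $u$ in the $i$th factor of $T^r$ and zero in the others. These $r$ cocharacters sum to zero. For a nonzero Laurent polynomial $g$ on $P$, put
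\[
\deg_u g=-\sum_i\omega_{u,i}(g).
\]
Then $g(s_1^ut_1,\dots,s_r^ut_r)$ is a monomial in $s$ times a form of degree $\deg_ug$ in $s$ which is divisible by no $s_i$. In particular $\deg_ug=0$ exactly when $g$ is semi-invariant under $G_u^r$.

\section{Linear tuples and their reductions}\label{sec:linear}

For a finite set $E$, let $T_E=\Gm^E/\Gm$ be the torus of $\PP(\kk^E)$. A \emph{linear space} in $T_E$ is a nonempty intersection $\bL=T_E\cap\PP(\hat\bL)$, where $\hat\bL\subseteq\kk^E$ is a subspace. In its matroid, the rank $\rk A$ of $A\subseteq E$ is the dimension of the projection of $\hat\bL$ to $\kk^A$. We put $\nul A=|A|-\rk A$.

\begin{lemma}\label{r:union}
A tuple $(\bL_1,\dots,\bL_r)$ of linear spaces has degree $0$ or $1$. It has degree $1$ if and only if
\begin{equation}\label{eq:union}
\sum_i\nul_iA\leq|A|-1\quad\text{for every nonempty }A\subseteq E.
\end{equation}
\end{lemma}

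\begin{proof}
The fibres of $\phi$ are open subsets of projective linear spaces, which gives the first claim. For general $t$, the equations of the $t_i^{-1}\hat\bL_i$ form a matrix with $|E|-1$ rows, whose column matroid is the union of the duals of the matroids of the $\bL_i$. The degree is $1$ exactly when every proper subset of the columns is independent. By the matroid union theorem \cite[Section~11.3]{Oxley}, this means that $\sum_i\rk_i^*B\geq|B|$ for all $B\subsetneq E$. Now use $\rk_i^*(E\setminus A)=\codim\bL_i-\nul_iA$.
\end{proof}

The diagonal matrices preserving a family of subspaces of $\kk^E$ are defined by linear equations and form a subalgebra of $\kk^E$. Such a subalgebra consists of the vectors constant on the blocks of a partition of $E$, and each subspace is a direct sum over these blocks. So the common stabiliser in $T_E$ of a family of linear spaces is a torus, even as a group scheme. Its dimension is one less than the number of blocks. For a single linear space, the blocks are the connected components of the matroid.

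\begin{definition}
Let $(\bL_i)$ be a tuple of $r\geq2$ linear spaces of degree $1$. Let $S_i$ be the common stabiliser of the $\bL_j$ with $j\neq i$, and put $S=S_1\cdots S_r$. The \emph{reduction} of $(\bL_i)$ consists of the subvarieties $\bL_i/S$ of $T_E/S$.
\end{definition}

We write $S^i=\prod_{j\neq i}S_j$. This torus stabilises $\bL_i$.

\begin{proposition}\label{r:reduction}
The torus $S$ is the direct product of the $S_i$. The reduction is a tuple of degree $1$, and each map $\bL_i/S^i\to\bL_i/S$ is birational. In particular $\codim\bL_i=\codim(\bL_i/S)+\dim S_i$.
\end{proposition}

\begin{proof}
The common stabiliser of all the $\bL_i$ acts freely on the fibres of $\phi$, so it is trivial. Suppose $s_1\cdots s_r=1$, where $s_i$ is a point of $S_i$ over some $\kk$-algebra. Then $s_i$ lies in $S^i$ too, so it stabilises every member and equals $1$. Thus the product is direct.

It follows that $\prod_iS^i$ maps isomorphically onto $S^r/S$. The birational map $\prod_i\bL_i\to T_E^r/T_E$ is equivariant for this isomorphism. Taking quotients gives a birational map from $\prod_i\bL_i/S^i$ to $(T_E/S)^r/(T_E/S)$. It factors through a dominant map to $\prod_i\bL_i/S$, and the remaining claims follow.
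\end{proof}

\section{Contracted and polar divisors}\label{sec:divisors}

Call a subvariety $Z\subseteq P$ \emph{cylindrical} if it is $G_u^r$-invariant for some $u\neq0$. For any $Z$ there is a largest subtorus $H$ such that $Z$ is $H^r$-invariant, and the image of $Z$ in $P_H$ is not cylindrical.

Part (a) of the next lemma is a toric analogue of a classical fact about sums of subvarieties of abelian varieties; see \cite{Debarre}.

\begin{lemma}\label{r:cylinder}
Let $\bX_1,\dots,\bX_r$ be subvarieties of $T$ of any dimensions. Let $W\subseteq\Pi$ be a subvariety, $Z=\overline{\phi(W)}$, and $f=\dim W-\dim Z$. Then $Z$ is cylindrical in each of the following cases.
\begin{enumerate}
\item[(a)] $W=\Pi$ and $f\geq1$.
\item[(b)] $\Pi$ dominates $P$, $W$ is a divisor in $\Pi$, $\codim Z\geq2$, and $f\geq2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w=(w_1,\dots,w_r)$ be a point of $W$, over an algebraically closed extension $\Omega$, which is generic over $\kk$. Put $z=\phi(w)$. The fibre of $W$ over $z$ has a component $\{(w_1y,\dots,w_ry):y\in V\}$, where $V\subseteq T_\Omega$ is a variety of dimension $f$ containing $1$.

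Let $\sigma$ be a facet of $\Trop V$, taken with the trivial valuation, and let $u$ be a generic lattice point of $\sigma$. Then $\emptyset\neq w_i\inn_uV\subseteq\inn_u\bX_i$ for each $i$. Hence $z$, and therefore $Z$, lies in the closure of $\phi(\prod_i\inn_u\bX_i)$. The product is $G_\sigma^r$-invariant, and $\phi$ collapses the orbits of the diagonal $G_\sigma$. Therefore
\begin{equation}\label{eq:sweep}
\dim ZG_\sigma^r\leq\dim\Pi-f.
\end{equation}
In case (a) the right side is $\dim Z$, and we are done.

In case (b) the right side is $\dim Z+1$. Suppose $Z$ is not cylindrical. Then $Z'=\overline{ZG_\sigma^r}$ equals $\overline{ZG_u^r}$ for every nonzero lattice point $u$ of $\sigma$. Since $f\geq2$, adjacent facets share such a point, so by connectedness $Z'$ does not depend on $\sigma$. Thus $Z'$ is $H^r$-invariant, where $H$ is generated by all the $G_\sigma$. Also $V\subseteq H$, because $\Trop(V/H)$ is a point.

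As $\codim Z\geq2$, we have $Z'\neq P$. So $W$ is a component of $\Pi\cap\phi^{-1}(Z')$, and is the only component through $w$. The variety $\prod_iw_iV$ contains $w$ and maps into $zH^r\subseteq Z'$. It therefore lies in $W$, and $z\,\phi(V^r)\subseteq Z$.

Take a nonzero lattice point $u$ of $\Trop V$. We have $\phi(V^r)=\phi((s^{-u}V)^r)$ for all $s$. Letting $s\to0$ gives $z\,\phi((\inn_uV)^r)\subseteq Z$. Since $\inn_uV$ contains a coset of $G_u$, we get $zG_u^r\subseteq Z$. As $z$ is generic, $Z$ is cylindrical after all.
\end{proof}

\emph{For the rest of this section $(\bX_i)$ is an essential tuple of degree $1$.} We identify $\kk(\Pi)$ with $\kk(P)$.

A prime divisor of $\Pi$ is \emph{horizontal} if it dominates every $\bX_i$. Otherwise it is the pullback of a divisor on one factor. The generic point of a horizontal divisor is a smooth point of $\Pi$, and the set of horizontal divisors does not change when the $\bX_i$ are replaced by birational models. By a \emph{contracted divisor} we mean a horizontal divisor $R$ whose \emph{image} $\overline{\phi(R)}$ has codimension at least $2$. Every other horizontal divisor has the same valuation as a divisor of $P$.

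\begin{lemma}\label{r:image}
The image $Z$ of a contracted divisor $R$ has codimension $2$ and is not cylindrical.
\end{lemma}

\begin{proof}
Let $H$ be the largest subtorus such that $Z$ is $H^r$-invariant, so that $H\neq T$. The divisor $R$ does not dominate $\Pi_H$. Since $R$ is horizontal, $\Pi\to\Pi_H$ is flat at its generic point, so $R$ dominates a divisor $W$ of $\Pi_H$. The general fibres of $W\to Z/H^r$ have dimension $\eps(H)+\codim Z-1$. By Lemma~\ref{r:cylinder}(b) this is at most $1$. Hence $\codim Z=2$ and $\eps(H)=0$, and so $H=1$.
\end{proof}

Let $x_i:P\dashrightarrow\bX_i$ be the components of $\phi^{-1}$. A prime divisor of $P$ with valuation $\nu$ determines a vector $u\in N$ by
\[
\langle m,u\rangle=\nu(x_i^m)\qquad(m\in M).
\]
This does not depend on $i$, because $x_i^m/x_j^m$ is a character of $P$. Call the divisor \emph{polar} if $u\neq0$. There are finitely many polar divisors. We index them as $F_e$ for $e\in E$, with valuations $\nu_e$ and vectors $u_e$. We also write $F_e$ for a defining Laurent polynomial. Then
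\begin{equation}\label{eq:product}
x_i^m=(\text{a unit on }P)\cdot\prod_{e\in E}F_e^{\langle m,u_e\rangle}.
\end{equation}

The set $E$ is not empty. Otherwise $\bX_1$ would be a coset of a subtorus $H$ by \eqref{eq:product}, with $H\neq1,T$ and $\eps(H)\leq0$. Note also that the $x_i^m$ are units along a horizontal divisor, so its valuation is none of the $\nu_e$. Therefore
\begin{equation}\label{eq:vanish}
\text{a horizontal divisor on which some $F_e$ vanishes is contracted.}
\end{equation}

In the next three lemmas we fix one polar divisor $F$, with valuation $\nu$ and vector $u$. We write $G$ for the image of $G_u^r$ in $P$, a torus of dimension $r-1$.

\begin{lemma}\label{r:corner}
The divisor $F$ is $G$-invariant. There are normal projective models $\tilde\bX_i$ of $\bX_i$, prime divisors $D_i\subseteq\tilde\bX_i$ and integers $a_i>0$ such that $\nu$ restricts to $a_i\ord_{D_i}$ on $\kk(\bX_i)$. The centre of $\nu$ on $\tilde\Pi=\prod_i\tilde\bX_i$ is the generic point $\eta$ of $D=\prod_iD_i$. The map $\tilde\Pi\dashrightarrow P/G$ is regular at $\eta$ and sends $D$ birationally to $F/G$.
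\end{lemma}

\begin{proof}
The restriction of $\nu$ to $\kk(\bX_i)$ is nontrivial, so its residue field $\kappa_i\subseteq\kk(F)$ has transcendence degree at most $\dim\bX_i-1$. A character of $P/G$ has the form $\prod_ix_i^{m_i}$ with every $m_i\in u^\perp$, and each factor is a unit for $\nu$. So $\kk(F/G)$ lies in the compositum $\kappa_1\cdots\kappa_r$, and
\[
d-r\leq\dim F/G\leq\operatorname{trdeg}\kappa_1\cdots\kappa_r\leq\sum_i\operatorname{trdeg}\kappa_i\leq d-r.
\]
Equality holds throughout. Hence $F$ is $G$-invariant, and each restriction is divisorial by Zariski's lemma \cite[Lemma~2.45]{KM}. The centre of $\nu$ has function field $\kappa_1\cdots\kappa_r$, so it is all of $D$. The characters of $P/G$ are units at $\eta$. Finally, $\kk(D)\subseteq\kk(F)$ is algebraic over $\kk(F/G)$, and $\kk(F)$ is purely transcendental over $\kk(F/G)$. So $\kk(D)=\kk(F/G)$.
\end{proof}

We call $\eta$ the \emph{corner} of $F$. Its local ring is regular, with parameters $z_1,\dots,z_r$ given by local equations of the $D_i$. The prime divisors through $\eta$ are the pullbacks $\hat D_i$ of the $D_i$ and horizontal divisors. For a divisor $R$ through $\eta$, let $\nu(R)\geq1$ be the value of $\nu$ on a local equation of $R$. By unique factorisation, every nonzero rational function $g$ satisfies
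\begin{equation}\label{eq:local}
\nu(g)=\sum_ia_i\ord_{\hat D_i}g+\sum_{R\ni\eta\text{ horizontal}}\nu(R)\ord_Rg.
\end{equation}

\begin{lemma}\label{r:unique}
Suppose a contracted divisor $R$, with image $Z$, passes through the corner of $F$.
\begin{enumerate}
\item[(a)] No other contracted divisor does so, and $\ord_R$ is the valuation of the blowup of $Z$.
\item[(b)] The vector $u$ is primitive, and $\omega_{u,j}(\alpha)=\delta_{ij}\nu(\alpha)$ for all $\alpha\in\kk(\bX_i)^*$.
\item[(c)] We have $\ord_RF=1$, and $\deg_uF'=\ord_RF'$ for every polar $F'\neq F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Complete $z_1,\dots,z_r$ to \'etale coordinates at $\eta$, the others being units, and define $h$ as in \eqref{eq:discrepancy}. Since $F$ is a divisor of $P$, we have $A(\nu)=1$. So \eqref{eq:local} gives
\[
1\geq\nu(h)=\sum_ia_iA(\hat D_i)+\sum_{R'\ni\eta\text{ horizontal}}\nu(R')\bigl(A(R')-1\bigr).
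\]
All terms are nonnegative, and by Lemma~\ref{r:discrepancy}(a) each contracted divisor contributes at least $1$. So $R$ is the only one, $A(R)=2$, $\nu(R)=1$, and every $A(\hat D_i)$ is zero. This proves (a).

The valuation $\ord_{\hat D_i}$ takes the value $\langle m_i,u\rangle/a_i$ on the character $\prod_jx_j^{m_j}$. By Lemma~\ref{r:discrepancy}(b), the vector $u/a_i$ is primitive and $\ord_{\hat D_i}=\omega_{u/a_i,i}$. So the $a_i$ have a common value $a$. As $\nu\geq a$ on the maximal ideal at $\eta$ and $\nu(R)=1$, we get $a=1$. This proves (b).

For any polar $F'$, equations \eqref{eq:local} and \eqref{eq:vanish} now give $\nu(F')=-\deg_uF'+\ord_RF'$. Since $\deg_uF=0$, this is (c).
\end{proof}

\begin{lemma}\label{r:through}
Let $Z$ be the image of a contracted divisor $R_0$, and suppose $Z\subseteq F$. Then some contracted divisor with image $Z$ passes through the corner of $F$.
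\end{lemma}

\begin{proof}
By Lemma~\ref{r:image}, $Z$ is a divisor of $F$ which is not $G$-invariant, so it dominates $F/G$. By Lemma~\ref{r:corner}, the restriction of $\phi^{-1}$ to $F$ is the composite $F\to F/G\dashrightarrow D$. It is therefore regular at the generic point $\zeta$ of $Z$, and sends $\zeta$ to $\eta$.

Let $\Gamma\subseteq P\times\tilde\Pi$ be the closure of the graph of $\phi^{-1}$. We have found a point $\gamma\in\Gamma$ over $\zeta$ and $\eta$. The generic point of $R_0$ gives a different point of the fibre $\Gamma_\zeta$. This fibre is connected by Zariski's main theorem, so $\gamma$ lies on a component of positive dimension. The generic point $\gamma'$ of that component has codimension $1$ in $\Gamma$. Its image $\eta'\in\tilde\Pi$ specialises to $\eta$.

We cannot have $\eta'=\eta$. In that case the residue field of $\gamma'$ would be generated by $\kk(Z)$ and its subfield $\kk(D)=\kk(F/G)$, whereas it is transcendental over $\kk(Z)$. So some $z_i$ does not vanish at $\eta'$.

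Choose $m$ with $\langle m,u\rangle>0$. Near $\eta$, each $x_j^m$ is a unit times a positive power of $z_j$, and the ratios $x_j^m/x_i^m$ are units on $\Gamma$. So no $z_j$ vanishes at $\eta'$. Hence $\phi$ is regular at $\eta'$, and $\Gamma\to\tilde\Pi$ is an isomorphism there. Thus $\eta'$ is the generic point of a divisor through $\eta$ other than the $\hat D_j$, and its image is $Z$.
\end{proof}

\begin{lemma}\label{r:exists}
There is a contracted divisor.
\end{lemma}

\begin{proof}
Take a polar divisor $F$ with vector $u$, and let $H$ be the largest subtorus such that $F$ is $H^r$-invariant. Then $G_u\subseteq H\neq T$, so $\eps(H)>0$. The maps $x_i$ become regular at the generic point of $F$ after projection to $T/H$. So the generic point of $F/H^r$ is in the image of $\Pi_H$, and some prime divisor $W\subseteq\Pi_H$ dominates $F/H^r$. The general fibres have dimension $\eps(H)$.

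If $W$ were a product of subvarieties, $F/H^r$ would be cylindrical by Lemma~\ref{r:cylinder}(a). So $W$ dominates each $\bX_i/H$. Then $\Pi\to\Pi_H$ is faithfully flat over the generic point of $W$, and some prime divisor $R$ of $\Pi$ dominates $W$. It is not a product, because $W$ is not. So $R$ is horizontal, and it is contracted by \eqref{eq:vanish}.
\end{proof}

\begin{proposition}\label{r:polar}
The polar divisors have the following properties.
\begin{enumerate}
\item[(a)] The $u_e$ span $N\otimes\mathbb R$ and sum to zero.
\item[(b)] $\deg_{u_e}F_f=1$ for $e\neq f$, and $\deg_{u_e}F_e=0$.
\item[(c)] $\omega_{u_e,j}(\alpha)=\delta_{ij}\nu_e(\alpha)$ for all $\alpha\in\kk(\bX_i)^*$.
\item[(d)] There is a subvariety $Z$ of codimension $2$ with $F_e=\overline{ZG_{u_e}^r}$ for every $e$.
\item[(e)] Each $F_e/F_f$ is a product $\alpha_1\cdots\alpha_r$ with $\alpha_i\in\kk(\bX_i)$.
\end{enumerate}
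\end{proposition}

\begin{proof}
Let $Z$ be the image of any contracted divisor, and put $J=\{e:Z\subseteq F_e\}$. The map $\phi^{-1}$ is not regular at the generic point of $Z$, so $J\neq\emptyset$ by \eqref{eq:product}. By Lemmas~\ref{r:through} and~\ref{r:unique}, the blowup of $Z$ defines a contracted divisor $R$ through the corner of every $F_e$ with $e\in J$. Moreover $\ord_RF_f$ is $1$ for $f\in J$ and $0$ otherwise. For $e\in J$, statement (c) holds and $\deg_{u_e}F_f=\ord_RF_f$ for all $f\neq e$.

Let $H$ be generated by the $G_{u_e}$ with $e\in J$. Each $F_f$ with $f\notin J$ is semi-invariant under $H^r$. By \eqref{eq:product}, so is $x_i^m$ for each character $m$ of $T/H$. Its weights are $\omega_{u_e,j}(x_i^m)=\delta_{ij}\langle m,u_e\rangle=0$. So the dominant map $P\dashrightarrow\Pi_H$ factors through $P_H$, and $\eps(H)\leq0$. Hence $H=T$. No $F_f$ is a monomial, so $J=E$. Applying $\ord_R$ to \eqref{eq:product} gives $\sum_eu_e=0$. Together with Lemma~\ref{r:image}, this proves (a)--(d). By Lemma~\ref{r:unique}(a), it also shows that all contracted divisors have the same image $Z$.

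For (e), let $e\neq f$. The generic point $\zeta$ of $Z$ lies on the generic fibre of $F_e\to F_e/G_{u_e}^r$. By (b), $F_f$ restricts on this fibre to a monomial times a nonzero linear form. So $F_e$ and $F_f$ generate the maximal ideal $\mathfrak m$ of $P$ at $\zeta$.

Let $R'$ be any contracted divisor, and let $\mu$ be the least value of $\ord_{R'}$ on $\mathfrak m$. Then $\ord_{R'}F_e=\mu$ for all $e$, with at most one exception. By \eqref{eq:product} and (a), we have $\sum_e(\ord_{R'}F_e-\mu)u_e=0$, so there is no exception. By \eqref{eq:vanish}, $F_e/F_f$ has no horizontal zeros or poles. It is therefore a unit on a product of smooth open subsets of the $\bX_i$. By Rosenlicht's theorem \cite{Rosenlicht}, a unit on a product of varieties is a product of units on the factors.
\end{proof}

\section{From intersection number one to linear spaces}\label{sec:main}

\begin{maintheorem}\label{r:main}
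Let $(\bX_1,\dots,\bX_r)$ be an essential tuple in a torus $T$ of dimension $n$. Then $\deg(X_1\cdots X_r)=1$ if and only if, up to an isomorphism of tori, $(\bX_i)$ is the reduction of a tuple of linear spaces $\bL_i\subseteq T_E$ satisfying \eqref{eq:union}. In that case the $\bL_i$ can be chosen with
\[
\dim S_i\leq\codim\bX_i-1\quad\text{for all }i,\qquad\text{and hence}\qquad|E|\leq2n+1-r.
\]
\end{maintheorem}

Together with Proposition~\ref{r:fibre}, this describes all tuples of degree $1$ by induction on $n$. Sufficiency is Lemma~\ref{r:union} and Proposition~\ref{r:reduction}. For necessity we keep the notation of Section~\ref{sec:divisors}, and take $E$ to be the set of polar divisors.

By Proposition~\ref{r:polar}(a), the map $\Gm^E\to T$ given by $s\mapsto\prod_es_e^{u_e}$ induces a surjection $\pi:T_E\to T$. We regard $M$ as a sublattice of the character lattice $\Lambda=\{c\in\Z^E:\sum_ec_e=0\}$ of $T_E$. Let $t_i=(t_{ie})_{e\in E}$ be coordinates on the $i$th factor of $(\Gm^E)^r$. Pullback embeds $\kk(P)$ in $\kk(t)$, and the order of vanishing along $t_{ie}=0$ restricts to $\omega_{u_e,i}$. We call $t_{\bullet e}=(t_{1e},\dots,t_{re})$ the $e$th \emph{column} of variables.

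Let $g_e$ be the pullback of $F_e$, multiplied by the monomial that makes it a polynomial divisible by no variable. By Proposition~\ref{r:polar}(b), it does not involve the $e$th column and is a linear form in each other column. In particular it is squarefree. The $g_e$ are pairwise coprime, since $(\Gm^E)^r\to P$ is flat. Put
\[
\xi_i=(t_{ie}\,g_e)_{e\in E}.
\]
Every entry of $\xi_i$ is a linear form in each column. Let $\bL_i\subseteq T_E$ be the closure of the image of $\xi_i$.

\begin{lemma}\label{r:lattices}
After rescaling the $g_e$ by constants, $\pi(\xi_i)=x_i$ for all $i$. The lattices $\Lambda_i=\{c\in\Lambda:\xi_i^c\in\kk(\bX_i)\}$ contain $M$ and satisfy
\[
\Lambda/M=\bigoplus_i\Lambda_i/M.
\]
\end{lemma}

\begin{proof}
Let $\alpha\in\kk(\bX_i)^*$ have no zeros or poles on $P$ except along polar divisors, and put $c_e=\nu_e(\alpha)$. Then $\alpha/\xi_i^c$ is a constant times a monomial in $t$. By Proposition~\ref{r:polar}(c) it has order zero along each $t_{je}=0$, so it is constant. In each column $\alpha$ has degree $0$ and $\xi_i^c$ has degree $\sum_ec_e$. Hence $c\in\Lambda_i$.

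Taking $\alpha=x_i^m$ gives $x_i^m=\lambda(m)\xi_i^m$ for a homomorphism $\lambda:M\to\kk^*$. It does not depend on $i$, because $x_i^m/x_j^m=t_i^m/t_j^m$. We extend $\lambda$ to $\Z^E$ and absorb it into the $g_e$.

Write $F_e/F_f=\alpha_1\cdots\alpha_r$ as in Proposition~\ref{r:polar}(e). The map $\phi^{-1}$ is an open immersion away from the polar divisors. So any other prime divisor of $P$ is also a divisor of $\Pi$, and its valuation is trivial on all but at most one $\kk(\bX_i)$. This valuation is zero on $F_e/F_f$, hence on every $\alpha_i$. The first paragraph now gives vectors in $\Lambda_1,\dots,\Lambda_r$ whose sum is the difference of the $e$th and $f$th unit vectors. Thus $\sum_i\Lambda_i=\Lambda$.

For directness, suppose $b_i\in\Lambda_i$ and $\sum_ib_i=0$. Then the monomial $\prod_it_i^{b_i}=\prod_i\xi_i^{b_i}$ lies in $\kk(P)$, and so in the fraction field of $\kk[M^r]$. Hence every $b_i$ lies in $M$.
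\end{proof}

\begin{lemma}\label{r:linear}
The $\bL_i$ are linear spaces, and they form a tuple of degree $1$.
\end{lemma}

\begin{proof}
We have $\dim\bL_i\leq\dim\bX_i+\rk(\Lambda/\Lambda_i)$. Summing and using Lemma~\ref{r:lattices} gives
\begin{equation}\label{eq:dimensions}
\sum_i\dim\bL_i\leq(r-1)n+(r-1)(|E|-1-n)=(r-1)(|E|-1).
\end{equation}
Let $Q=(\PP^{r-1})^E$, with the columns as homogeneous coordinates. Let $\mc T_i\subseteq\mc O_Q^E$ be the saturated subsheaf generically spanned by $\xi_i$ and its first derivatives. Its rank is at most $\dim\bL_i+1$. Let $\mc Q_e$ be the tautological quotient of $\mc O_Q^r$ by the line spanned by $t_{\bullet e}$. Regrouping $(\mc O_Q^E)^r$ by columns gives a map
\[
\Psi:\bigoplus_i\mc T_i\longrightarrow\bigoplus_e\mc Q_e.
\]

We claim that $\Psi$ is surjective outside codimension $2$. Work on a standard affine chart. For a vector field $\partial$, the $e$th component of $\Psi(\partial\xi_1,\dots,\partial\xi_r)$ is the class of $g_e\,\partial t_{\bullet e}$. By the Euler sequence, the image of $\Psi$ therefore contains $\bigoplus_eg_e\mc Q_e$. It remains to consider the generic point of a component of $\{g_e=0\}$. There the other $g_f$ and all the variables are units. So is $\partial g_e$ for a suitable $\partial$, because $g_e$ is squarefree. Modulo $g_e$, the $e$th component of $\Psi(0,\dots,\partial\xi_i,\dots,0)$ is $t_{ie}\,\partial g_e$ times the class of the $i$th unit vector. These classes generate $\mc Q_e$, which proves the claim.

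The target of $\Psi$ has rank $(r-1)|E|$. By \eqref{eq:dimensions}, the source has rank at most $(r-1)|E|+1$. The kernel contains $(\xi_1,\dots,\xi_r)$, whose entries have no common factor. So \eqref{eq:dimensions} is an equality, $\mc T_i$ has rank $\dim\bL_i+1$, and outside codimension $2$ we have an exact sequence
\[
0\longrightarrow\mc O_Q(-1,\dots,-1)\longrightarrow\bigoplus_i\mc T_i\longrightarrow\bigoplus_e\mc Q_e\longrightarrow0.
\]
The last term has determinant $\mc O_Q(1,\dots,1)$, so $\bigotimes_i\det\mc T_i$ is trivial. The Pl\"ucker coordinates of $\mc T_i$ are sections of $(\det\mc T_i)^{-1}$, not all zero. Each of these line bundles therefore has nonnegative multidegree, and so each is trivial.

Thus the Pl\"ucker coordinates are constant, and $\mc T_i$ is a constant subspace of $\kk^E$. It contains $\xi_i$ and has dimension $\dim\bL_i+1$, so $\bL_i$ is linear. The $\bL_i$ form a tuple by the equality in \eqref{eq:dimensions}. The degree is positive, because $(g_e)_{e\in E}$ lies in every $t_i^{-1}\bL_i$.
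\end{proof}

\begin{proof}[Proof of Theorem~\ref{r:main}]
By Lemma~\ref{r:lattices}, $\pi(\bL_i)$ is dense in $\bX_i$. We must show that the group scheme $\ker\pi$ equals $S$, and bound $\dim S_i$.

Lemma~\ref{r:lattices} gives $\ker\pi=\prod_aK_a$, where $K_a$ is the subgroup on which the $\Lambda_j$ with $j\neq a$ are trivial. Write $c\in\Lambda$ as $\sum_jb_j$ with $b_j\in\Lambda_j$. Then
\[
\xi_i^c=\prod_j\xi_j^{b_j}\cdot\prod_{j\neq i}(t_i/t_j)^{b_j},
\]
and the first product lies in $\kk(P)$. So $\xi_i$ descends to a rational map $T_E^r\dashrightarrow T_E$, and translating $t_i$ by $k\in\ker\pi$ multiplies $\xi_i^c$ by $k^{c-b_i}$. For $k\in K_a$ with $a\neq i$, this factor is $k^c$. Thus $\xi_i$ is $K_a$-equivariant, and $K_a$ stabilises $\bL_i$. Hence $K_a\subseteq S_a$, and $\ker\pi\subseteq S$.

Conversely, the subtorus $H=\pi(S_a)$ stabilises $\bX_j$ for all $j\neq a$. So $H\neq T$, and
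\[
\eps(H)=c_a-\dim H-\codim(\bX_a/H)\leq0.
\]
Hence $H=1$. This proves $\ker\pi=S$, so $(\bX_i)$ is the reduction of $(\bL_i)$.

For the bound, suppose the partition defining $S_i$ has $b\geq2$ blocks. Each block $B$ satisfies $\sum_{e\in B}u_e=0$, so it has at least two elements. Consider the subspace $U=\bigcap_{j\neq i}t_j^{-1}\hat\bL_j$, which is defined over $\kk(t_j:j\neq i)$. It is a direct sum of subspaces $U_B$ supported on the blocks. Over $\kk(t)$ it meets $t_i^{-1}\hat\bL_i$ in the line spanned by $(g_e)$. By Proposition~\ref{r:reduction},
\[
\dim U\leq\codim\bL_i+1=c_i+b.
\]

We claim that
\begin{equation}\label{eq:blocks}
\dim U_B\geq2\quad\text{for every block }B.
\end{equation}
Otherwise $g_e/g_f$ is independent of $t_i$ for some distinct $e,f\in B$. Being coprime, $g_e$ and $g_f$ are then both independent of $t_i$. So $F_e$ and $F_f$ are invariant under the $i$th factor of $T^r$. The same holds for the component $Z$ of their intersection, and hence for every polar divisor by Proposition~\ref{r:polar}(d). Then none of the polynomials $g_e$ involves $t_i$, and $\bL_i=T_E$. This contradicts $c_i>0$.

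Therefore $2b\leq c_i+b$, that is, $\dim S_i\leq c_i-1$. The same inequality is trivial when $b=1$. Finally, $|E|=n+1+\sum_i\dim S_i\leq2n+1-r$.
\end{proof}

When $r=n$ the theorem gives $S=1$, so the $\bX_i$ are hyperplanes in common coordinates. This is the essential case of the theorem of Esterov and Gusev \cite[Theorem~2]{EG}. In general we obtain the following.

\begin{corollary}\label{r:finite}
In an essential tuple of degree $1$, each $X_i$ is the pushforward of a product of Bergman fans along a linear map. For each $n$, only finitely many tuples $(X_1,\dots,X_r)$ arise in this way up to $\mathrm{GL}_n(\Z)$, over all fields together.
\end{corollary}

\begin{proof}
The variety $\bL_i/S^i$ is the product of a torus and the linear spaces given by the components of the matroid of $\bL_i$. It maps birationally to $\bX_i$, so its fan pushes forward to $X_i$ by \cite{ST}. All these data are determined by $r\leq n$ matroids on at most $2n-1$ elements.
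\end{proof}

\section{Pairs}\label{sec:pairs}

A pair $(\bX,\bY)$ has degree $1$ when the map $\bX\times\bY\to T$, $(x,y)\mapsto x/y$, is birational. In terms of the stable Minkowski sum of \cite[Section~3]{Fink}, this says that $X\boxplus Y^{\rm refl}$ is the whole space with multiplicity one.

A linear pair $(\bL_1,\bL_2)$ of degree $1$ determines a bipartite graph with edge set $E$. The black vertices are the components of the matroid of $\bL_1$, and the white vertices are those of $\bL_2$. An edge joins the two components that contain it. The graph is connected because $S_1\cap S_2=1$. The torus $T_E/S$ consists of edge weights modulo rescaling at the vertices, which is the first cohomology of the graph with coefficients in $\Gm$. So Theorem~\ref{r:main} and Proposition~\ref{r:reduction} give the following.

\begin{corollary}\label{r:graph}
Let $(\bX,\bY)$ be an essential pair of degree $1$. There is a connected bipartite multigraph $\mc G$ with at most $2n-1$ edges, a linear space $\bL_v$ in the torus of the edges at each vertex $v$, and an isomorphism $T\cong H^1(\mc G,\Gm)$, such that $\prod_{v\text{ black}}\bL_v$ maps birationally to $\bX$ and $\prod_{v\text{ white}}\bL_v$ maps birationally to $\bY$. Thus $X$ and $Y$ are the stable Minkowski sums of the pushforwards of the Bergman fans at the black and white vertices respectively.
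\end{corollary}

Linear conditions at the vertices of a bicoloured graph, with edge weights taken modulo rescaling, are familiar from Lam's relation spaces \cite{Lam} and from vector-relation configurations \cite{AGPR}. The content of the corollary is that such a graph must be present.

\begin{example}\label{ex:six}
Let $E=\{1,\dots,6\}$. Let $\bL_1$ be given by $y_1+y_2+y_3=y_4+y_5+y_6=0$, and let $\bL_2$ be a general plane. Condition \eqref{eq:union} holds. The reduction lies in a product of two $2$-dimensional tori, with real cocharacter spaces $N_1$ and $N_2$. The surface $\bX$ is a product of two lines. Of the fifteen cones of $L_2$, nine map onto $X$ and three cover each $N_j$. So
\[
Y=X+[N_1]+[N_2],\qquad\deg(X\cdot Y)=1,\qquad\deg(Y\cdot Y)=3.
\]
By Lemma~\ref{r:union}, $\bY$ is not linear in any monomial coordinates.\hfill$\diamondsuit$
\end{example}

\begin{example}
Let $E=\{1,\dots,7\}$, with black vertices $123$ and $4567$ and white vertices $145$ and $2367$. Place a general line at each vertex. One checks \eqref{eq:union} directly, and obtains two surfaces in a $4$-dimensional torus. Let $u_e$ be the image in $N$ of the $e$th unit vector.

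Every projection of $X$ has the largest possible dimension, except that the projection along the plane spanned by $u_1,u_2,u_3$ is a curve. The same holds for $Y$ and the different plane spanned by $u_1,u_4,u_5$. So the pair is essential. By \cite[Lemma~3.1]{Fink}, $\deg(X\cdot X)$ equals the self-intersection number of this projected curve. Its rays are $\pm u_4$ and $\pm u_6$, so the number is $2$. The same holds for $Y$. Hence neither surface is linear in any monomial coordinates.\hfill$\diamondsuit$
\end{example}

Call $\bY$ \emph{nondegenerate} if $\dim\bY/H=\min(\dim\bY,\dim T/H)$ for every subtorus $H$. This is the toric form of geometric nondegeneracy for subvarieties of abelian varieties; see \cite{Debarre}. A general linear space is nondegenerate, and it has intersection number one with every linear space of complementary dimension. The next result is a converse.

\begin{theorem}\label{r:nondegenerate}
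Let $(\bX,\bY)$ be a pair of degree $1$ with $\bY$ nondegenerate. Then $\bX$ is a linear space under some isomorphism $T\cong T_E$. If $\bX$ is also nondegenerate, then one isomorphism makes both linear.
\end{theorem}

\begin{proof}
We may assume that both have positive dimension. A product of linear spaces is linear in suitable coordinates, as one sees by dehomogenising each factor.

Suppose first that the pair is essential. Take the linear pair constructed in Section~\ref{sec:main}, and let its graph have $b$ black and $w$ white vertices. It suffices to show $w=1$, since then $\bX$ is the product of the linear spaces at the black vertices.

Suppose $w\geq2$. Let $B$ be the set of edges at a white vertex, let $A=E\setminus B$, and let $H$ be generated by the $G_{u_e}$ with $e\in B$. Then
\[
\dim T/H\geq|A|-(w-1)-b+1,\qquad\dim\bY/H\leq\rk_2A-(w-1).
\]
By \eqref{eq:blocks} we have $\rk_2B\geq2$, so the last quantity is less than $\dim\bY=\rk_2E-w$. Nondegeneracy forces $\bY/H=T/H$, and hence $\nul_2A\leq b-1$. Nullity is additive over the white vertices, and two such sets $A$ cover $E$. So $\nul_2E\leq2b-2$. But Theorem~\ref{r:main} gives $b\leq\codim\bY$, and therefore
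\[
\nul_2E=\codim\bL_2=\codim\bY+b-1\geq2b-1.
\]
This contradiction shows that $w=1$.

Suppose next that $\eps(H)=0$ for some $H\neq1,T$. By nondegeneracy, there are two cases. If $\dim\bY/H=\dim\bY$, then $\bX$ is $H$-invariant, and $\bY/H$ is nondegenerate. If $\bY/H=T/H$, then $\bX$ lies in a coset of $H$. The geometric generic fibre of $\bY\to T/H$ is then nondegenerate in $H$, since its image modulo $H'\subseteq H$ has dimension $\dim\bY/H'-\dim T/H$. In either case Proposition~\ref{r:fibre} and induction on $n$ show that $\bX$ is linear.

Neither case can occur when $\bX$ is nondegenerate. The pair is then essential, and $b=w=1$ by symmetry, so $S=1$.
\end{proof}

\section{Abstract tropical varieties}\label{sec:abstract}

The excess can be computed from the dimensions of projections of the fans $X_i$. The reduction can be carried out on the Bergman fans of arbitrary matroids. So Theorem~\ref{r:main} can be stated for fans that are not tropicalisations. Without a further hypothesis it is then false.

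\begin{example}
In Example~\ref{ex:six}, any two of the six rays of $Y$ span a cone contained in $Y$, so $\bY$ is nondegenerate. The surface $\bX$ has finite stabiliser and lies in no coset of a proper subtorus, so the pair is essential. For $a\geq1$ put
\[
Y_a=X+a[N_1]+a[N_2].
\]
These fans all have the same support, and $\deg(X\cdot Y_a)=1$. But $\deg(Y_a\cdot Y_a)=1+2a^2$ is unbounded, so the conclusion of Corollary~\ref{r:finite} fails.\hfill$\diamondsuit$
\end{example}

Write $X=H_1\cdot H_2$, where $H_1$ and $H_2$ are the pullbacks of the two tropical lines. Then $\deg(Y_a\cdot H_1\cdot H_2)=1$, while $\deg(Y_a\cdot H_j\cdot H_j)=a$. So for $a\geq2$ the fan $Y_a$ violates the Alexandrov--Fenchel inequality. In the spirit of Esterov's conjecture recorded in \cite{Li2}, we expect this to be the only obstruction. Our proof uses function fields throughout and does not reach this statement.

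\begin{conjecture}
Let $(X_1,\dots,X_r)$ be an essential tuple of balanced fans with positive integer weights and intersection number one. If intersection numbers of tropical hypersurfaces on $X_1\times\dots\times X_r$ satisfy the Alexandrov--Fenchel inequalities, then the tuple is the reduction of a tuple of Bergman fans.
\end{conjecture}

\end{document}
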